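\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Asymptotic list Ramsey numbers for sparse graphs and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The list Ramsey number \(r_\ell(H;k)\) is the smallest \(N\) such that
lists of \(k\) colors can be placed on the edges of \(K_N\) so as to
force a monochromatic \(H\) in any coloring from the lists. It is at
most the Ramsey number \(r(H;k)\), with equality for most stars and for
several star-like trees. In this paper, we show that for large classes
of sparse graphs it is asymptotically as small as possible. For fixed
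\(k\), we prove that \(r_\ell(H;k)=(1+o(1))n\) for every \(n\)-vertex
graph of maximum degree at most \(c_k\log n/\log\log n\). The same holds
for all graphs of maximum degree \(o(n)\) in any proper minor-closed
class, and in particular for trees and planar graphs. This was
previously known for matchings. One list assignment serves for all
graphs with given parameters, and in this form the bound
\(c_k\log n/\log\log n\) is optimal up to the constant. For trees of
maximum degree at most \(n^{1-\alpha}\) and polynomially many colors, we
show that \(r_\ell(T;k)=\Theta(n+kn/\log n)\). Finally, for \(k\ge2\), a
tree can satisfy \(r_\ell(T;k)=r(T;k)\) only if it has a vertex of
degree \(\Omega(n/\log k)\).
\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple. We write \(V(G)\), \(E(G)\)
and \(\Delta(G)\) for the vertex set, edge set and maximum degree of a
graph \(G\), and \(N_G(v)\) for the neighborhood of a vertex \(v\). The
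complete graph on \(N\) vertices is \(K_N\), and \(tK_2\) is the matching
with \(t\) edges. A graph is \(H\)-free if it has no subgraph isomorphic
to \(H\). We put \([k]=\{1,\ldots,k\}\), and \(\log\) is the natural
logarithm.

The Ramsey number \(r(H;k)\) is the smallest \(N\) for which a
monochromatic \(H\) appears however the edges of \(K_N\) are colored
with \(k\) colors. For sparse graphs on \(n\) vertices it is linear in
\(n\). This was proved by Chv\'atal, R\"odl, Szemer\'edi, and
Trotter~\cite{CRST} for bounded degree, by Chen and
Schelp~\cite{ChenSchelp} for bounded arrangeability, and by
Lee~\cite{LeeRamsey} for bounded degeneracy. The constant factor depends
strongly on the graph and on \(k\). For a tree of small maximum degree
and \(k=2\), it lies between \(4/3\) and \(2\) and is governed by the
bipartition~\cite{MPY}. For a long odd cycle it is
\(2^{k-1}\)~\cite{JenssenSkokan}. For graphs of maximum degree \(\Delta\)
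and fixed \(k\ge2\), its largest value is \(2^{\Theta(\Delta)}\), by
results of Graham, R\"odl, and Ruci\'nski~\cite{GRR} and of Dragani\'c
and Sudakov~\cite{DraganicSudakov}.

A \(k\)-list assignment \(L\) gives each edge \(e\) a set \(L(e)\) of
\(k\) colors, and an \(L\)-edge-coloring picks the color of each \(e\)
from \(L(e)\). Alon, Buci\'c, Kalvari, Kuperwasser, and
Szab\'o~\cite{AlonEtAl} defined the list Ramsey number \(r_\ell(H;k)\) as
the smallest \(N\) such that, for some \(k\)-list assignment \(L\) on
\(E(K_N)\), every \(L\)-edge-coloring has a monochromatic \(H\). Thus
\[
 |V(H)|\le r_\ell(H;k)\le r(H;k).
\]
They asked when the upper bound is attained and how far from the truth
it can be. Continuing their work and that of Ruotolo and
Song~\cite{RuotoloSong}, Zhao, Mao, and Zhou~\cite{ZhaoMaoZhou} showed
that it is attained by every star with at least three edges. They also
showed this for \(k=2\) and for double stars and subdivided stars in
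explicit ranges. Each of these trees has a vertex adjacent to more than
half of the others. Matchings behave in the opposite way.

\begin{theorem}[Alon et al.~\cite{AlonEtAl}]\label{thm:matching}
For fixed \(k\ge2\), we have \(r_\ell(tK_2;k)=2t+o(t)\) as \(t\to\infty\).
\end{theorem}

To our knowledge, the asymptotic value was not known for paths, cycles,
or general trees of bounded degree. Our main result shows that the
behavior of matchings is the general rule.

Given a linear order \(\prec\) on \(V(H)\), we speak of the earlier and
later neighbors of a vertex. We call \(\prec\) a
\emph{\((d,m)\)-ordering} if, for every vertex \(x\),
\begin{itemize}
\item \(x\) has at most \(d\) earlier neighbors, and
\item there are at most \(m\) distinct sets of the form
\(\{z\in N_H(y):z\prec x\}\), where \(y\) is a later neighbor of \(x\).
\end{itemize}
Any order on a graph of maximum degree \(\Delta\) is a
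\((\Delta,\Delta)\)-ordering. A forest has a \((1,1)\)-ordering, in which
parents precede their children. A graph is
\(a\)-arrangeable~\cite{ChenSchelp} if it has an order in which, for
every \(x\), at most \(a\) vertices \(z\preceq x\) are adjacent to later
neighbors of \(x\). Such an order is an \((a,2^a)\)-ordering.

\begin{theorem}\label{thm:main}
Let \(k,d,m,n,\Delta,N\) be positive integers and let \(0<\eps\le1\).
Suppose that
\[
 N\ge(1+\eps)n\qquad\text{and}\qquad N\ge(2dm/\eps)^{1100kd}\Delta .
\]
Then there is a \(k\)-list assignment \(L\) on \(E(K_N)\) such that, in
every \(L\)-edge-coloring, one color class contains every graph \(H\)
that has at most \(n\) vertices, maximum degree at most \(\Delta\), and a
\((d,m)\)-ordering. In particular, each such \(H\) satisfies
\[
 r_\ell(H;k)\le(1+\eps)n+(2dm/\eps)^{1100kd}\Delta .
\]
\end{theorem}

So the number of colors and the sparseness parameters, which multiply
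\(n\) in the ordinary Ramsey number, contribute only an additive term to
the list Ramsey number. This has the following consequences.

\begin{corollary}\label{cor:main}
Let \(H\) range over a sequence of graphs with no isolated vertices,
with \(n=|V(H)|\to\infty\) and \(\Delta=\Delta(H)\), and let \(k\ge2\).

\noindent
\textup{(i)} If \(k\Delta\le\log n/(5000\log\log n)\), then
\(r_\ell(H;k)=(1+o(1))n\).

\noindent
\textup{(ii)} Suppose that \(\Delta\) is bounded, or that \(H\) is a
forest with \(\Delta\le n^{1-\alpha}\) for a fixed \(\alpha>0\). Then
\(r_\ell(H;k)=(1+o(1))n\) if and only if \(k=o(\log n)\).

\noindent
\textup{(iii)} Suppose that the graphs \(H\) lie in a fixed proper
minor-closed class. Then \(r_\ell(H;k)=(1+o(1))n\) holds for every fixed
\(k\) if and only if \(\Delta=o(n)\).
\end{corollary}

Part~(i) fails for \(\Delta\ge3\log_2n\), because \(H\) may contain
\(K_{\Delta+1}\) and \(r_\ell(K_s;k)\ge r_\ell(K_s;2)>2^{s/2}\) for
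\(s\ge3\) \cite{AlonEtAl}. In the simultaneous form of
Theorem~\ref{thm:main}, the order \(\log n/\log\log n\) is exactly the
threshold.

\begin{theorem}\label{thm:sharp}
Fix \(k\ge2\), let \(n\) be even and sufficiently large, and let
\(N\le3n/2\). For every \(k\)-list assignment \(L\) on \(E(K_N)\), there
is an \(n\)-vertex graph \(H\) with
\(\Delta(H)\le\lceil5\log n/\log\log n\rceil\) such that some
\(L\)-edge-coloring has no monochromatic \(H\).
\end{theorem}

For a fixed bipartite graph, Alon et al.~\cite{AlonEtAl} showed that
\(r_\ell(H;k)\) is at least the ordinary Ramsey number for
\(\lfloor ck/\log k\rfloor\) colors. For large trees, we show that the
two Ramsey numbers really do differ by a logarithmic factor.

\begin{theorem}\label{thm:trees}
There is a constant \(C\) with the following property. Let \(k\ge2\), let
\(T\) be a tree with \(n\ge3\) vertices and maximum degree \(\Delta\), and
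let \(\lambda=\log\bigl(2+n/(\Delta\log 2k)\bigr)\). Then
\[
 \max\Bigl\{n,\frac{kn}{12\log(kn)}\Bigr\}\le r_\ell(T;k)
 \le C\Bigl(n+\frac{kn}{\lambda}\Bigr).
\]
In particular, if \(\alpha>0\) is fixed, \(\Delta\le n^{1-\alpha}\) and
\(k\le n^{1/\alpha}\), then \(r_\ell(T;k)=\Theta(n+kn/\log n)\).
\end{theorem}

Together, Theorems~\ref{thm:main} and~\ref{thm:trees} show that the
equalities in \cite{RuotoloSong,ZhaoMaoZhou} can extend only to trees
with a vertex of very large degree.

\begin{corollary}\label{cor:equality}
There is a constant \(c>0\) such that, if \(k\ge2\) and \(T\) is a tree on
\(n\ge3\) vertices with \(r_\ell(T;k)=r(T;k)\), then
\(\Delta(T)\ge cn/\log k\).
\end{corollary}

The idea of taking random lists and applying a union bound is due to
Alon et al.~\cite{AlonEtAl}. We use it to find one color class which,
after reweighting, is close in cut norm to an almost complete graph. The
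duality argument in this step is the one behind Impagliazzo's hard-core
lemma~\cite{Impagliazzo} and the dense model
theorem~\cite{Gowers,RTTV}. We then embed \(H\) greedily with candidate
sets, as in \cite{ChenSchelp,CRST,GRR}, and send the few vertices that
run out of room to a reserve. The closest earlier embedding results are
the blow-up lemma~\cite{KSS} and its extensions in
\cite{BKTW,LeeBandwidth}. Unlike those, our argument needs no regular
partition, and this is what makes the bounds nearly optimal.

We do not determine the asymptotic value of \(r_\ell(T;k)\) for trees of
linear maximum degree. We also do not decide whether
Corollary~\ref{cor:main}(i) extends to degree \(c\log n\) when the lists
may depend on \(H\). For list Ramsey numbers of a fixed graph as
\(k\to\infty\), see \cite{AlonEtAl,FoxEtAl}.

\section{List Ramsey numbers of sparse graphs}
This section uses the following two standard results.

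\begin{theorem}[Minimax theorem]\label{thm:minimax}
Let \(\mathcal C\) and \(\mathcal D\) be nonempty compact convex subsets
of Euclidean spaces, and let \(F(x,y)\) be affine in each variable. Then
\(\min_{x\in\mathcal C}\max_{y\in\mathcal D}F(x,y)
=\max_{y\in\mathcal D}\min_{x\in\mathcal C}F(x,y)\).
\end{theorem}

\begin{theorem}[Chernoff's bound]\label{thm:chernoff}
If \(X\) is a sum of independent \(\{0,1\}\)-valued random variables with
mean at least \(\mu\), then \(\Pr(X<\mu/2)\le e^{-\mu/8}\).
\end{theorem}

Let \(V\) be a set of \(N\) vertices. A \emph{kernel} is a symmetric
function \(A:V\times V\to\mathbb R\), and \(A_v\) denotes the function
\(w\mapsto A(v,w)\). We identify a subset of \(V\) or of \(V\times V\) with
its indicator function, and a graph on \(V\) with its adjacency kernel.
Products of functions are pointwise. For \(f,f':V\to\mathbb R\) and
kernels \(A,A'\), put
\[
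 \ip f{f'}=\frac1N\sum_v f(v)f'(v),\qquad
 \ip A{A'}=\frac1{N^2}\sum_{v,w}A(v,w)A'(v,w),
\]
\[
 A[f,f']=\frac1{N^2}\sum_{v,w}A(v,w)f(v)f'(w),\qquad
 \|A\|=\max_{f,f':V\to[-1,1]}A[f,f'].
\]
Choosing the sign of each term gives
\begin{equation}\label{eq:cut}
 \frac1N\sum_v|\ip{A_v}f|\le\|A\|\max_w|f(w)|.
\end{equation}
A \emph{\((\Lambda,\beta,\eta)\)-model} of a graph \(G\) on \(V\) is a pair
of kernels \(g,b\) such that
\begin{equation}\label{eq:model}
 0\le g\le\Lambda G,\qquad 0\le b\le1,\qquad \ip b1\le\beta,
\end{equation}
and \(\|g+b-1\|\le\eta\). Informally, \(g\) is a weighting of the edges of
\(G\) that resembles the complete graph, apart from a small set of holes
described by \(b\).

Let \(\mathcal P\) be the set of kernels
\(\frac12\bigl(f(v)f'(w)+f'(v)f(w)\bigr)\) with \(f,f':V\to\{-1,1\}\). Its
members take values in \(\{-1,0,1\}\), and
\(\|A\|=\max_{P\in\mathcal P}\ip AP\) for every kernel \(A\). For a
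positive integer \(s\), let \(\mathcal B_s\) be the family of all sets
\(\{(v,w):\psi(v,w)>t\}\), where \(t\ge0\) and \(\psi\) is an average of
\(s\) not necessarily distinct members of \(\mathcal P\). Since the values
of \(\psi\) are multiples of \(1/s\), we have
\(|\mathcal B_s|\le(s+1)4^{Ns}\le e^{3Ns}\).

Our first two lemmas produce a color class with a model.

\begin{lemma}\label{lem:duality}
Let \(\Lambda\ge1\), \(\beta,\eta>0\) and \(s\ge\Lambda^2/\eta^2\). Suppose
that a graph \(G\) on \(V\) satisfies \(\Lambda\ip GB\ge\ip1B\) for every
\(B\in\mathcal B_s\) with \(\ip1B>\beta\). Then \(G\) has a
\((\Lambda,\beta,\eta)\)-model.
\end{lemma}

\begin{proof}
Let \(\mathcal C\) be the compact convex set of all sums \(g+b\), where
the kernels \(g,b\) satisfy \eqref{eq:model}. Suppose that
\(\|1-M\|>\eta\) for all \(M\in\mathcal C\). By Theorem~\ref{thm:minimax},
some convex combination \(\phi\) of members of \(\mathcal P\) satisfies
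\(\ip{1-M}\phi>\eta\) for all \(M\in\mathcal C\). Sample \(s\) members of
\(\mathcal P\) independently, using the coefficients of \(\phi\) as
probabilities, and let \(\psi\) be their average. Each entry of \(\psi\)
has the corresponding entry of \(\phi\) as its mean, and has variance at
most \(1/s\). We may therefore fix \(\psi\) with
\(\ip{|\phi-\psi|}1\le s^{-1/2}\le\eta/\Lambda\). Since
\(|1-M|\le\Lambda\), it follows that
\begin{equation}\label{eq:separate}
 \ip M\psi<\ip1\psi\qquad\text{for all }M\in\mathcal C.
\end{equation}

For \(t\ge0\), let \(B_t=\{(v,w):\psi(v,w)>t\}\), and let \(t_0\) be the
least \(t\ge0\) with \(\ip1{B_t}\le\beta\). Then
\(M=\Lambda GB_0+B_{t_0}\) belongs to \(\mathcal C\). We have
\(\ip M{B_t}\ge\ip1{B_t}\) for every \(t\ge0\): this follows from the
hypothesis if \(t<t_0\), and from \(B_t\subseteq B_{t_0}\) if \(t\ge t_0\).
As \(M\) vanishes outside \(B_0\),
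\[
 \ip M\psi=\int_0^1\ip M{B_t}\,dt\ge\int_0^1\ip1{B_t}\,dt\ge\ip1\psi,
\]
which contradicts \eqref{eq:separate}.
\end{proof}

\begin{lemma}\label{lem:lists}
Let \(k\ge1\) and \(0<\beta,\eta\le1\). Let \(\Lambda=(28/\beta)^{k+2}\)
and \(N\ge50\Lambda^3/\eta^2\). There is a \(k\)-list assignment \(L\) on
\(E(K_N)\) such that, in every \(L\)-edge-coloring, some color class has a
\((\Lambda,\beta,\eta)\)-model.
\end{lemma}

\begin{proof}
Put \(s=\lceil\Lambda^2/\eta^2\rceil\), \(u=\lceil4k/\beta\rceil\) and
\(\rho=(\beta/14)^{k+1}\). Then \(u\le5k/\beta\) and \(u/\rho\le\Lambda\).
Choose the lists independently and uniformly from the \(k\)-element
subsets of \([u]\).

Fix \(B_1,\ldots,B_u\in\mathcal B_s\) with \(\ip1{B_c}>\beta\) for every
\(c\). Call an edge \(e\) \emph{trapped} if \(e\) lies in \(B_c\) for all
\(c\in L(e)\). Each \(B_c\) contains at least
\((\beta N^2-N)/2\ge\frac\beta2\binom N2\) edges of \(K_N\), so on average
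an edge lies in at least \(2k\) of these sets. Hence at least
\(\frac ku\binom N2\ge\beta N^2/14\) edges lie in at least \(k\) of them.
Each such edge is trapped with probability at least
\[
 \binom uk^{-1}\ge\Bigl(\frac k{eu}\Bigr)^k\ge\Bigl(\frac\beta{14}\Bigr)^k .
\]
By Theorem~\ref{thm:chernoff}, the probability that fewer than
\(\rho N^2/2\) edges are trapped is at most \(e^{-\rho N^2/8}\). There are
at most \(e^{3Nsu}\) choices of \(B_1,\ldots,B_u\), and
\(24su/\rho\le48\Lambda^3/\eta^2<N\). We can thus fix \(L\) so that every
choice has at least \(\rho N^2/2\) trapped edges.

Consider an \(L\)-edge-coloring with color classes \(G_1,\ldots,G_u\), and
suppose that none of them has a model. By Lemma~\ref{lem:duality}, for
each \(c\) there is \(B_c\in\mathcal B_s\) with \(\ip1{B_c}>\beta\) and
\(\ip{G_c}{B_c}<1/\Lambda\). So \(G_c\) has fewer than \(N^2/(2\Lambda)\)
edges in \(B_c\). A trapped edge of color \(c\) is one of these edges.
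Therefore fewer than \(uN^2/(2\Lambda)\le\rho N^2/2\) edges are trapped,
a contradiction.
\end{proof}

We turn to the embedding. In our application \(\Lambda\) is much larger
than \(1/\beta\), so the holes are large enough to cover all the edges
between two candidate sets. The embedding has to prevent this, and it
must also use almost all of \(V\).

\begin{lemma}\label{lem:embedding}
Let \(d,m\ge1\), \(0<\delta\le1/3\) and \(\Lambda\ge1\), and put
\[
 W=\Lambda^d,\qquad \beta=\frac{\delta^2}{2^{12}dm},\qquad
 \eta=\frac{\beta^2}{W^5}.
\]
Let \(G\) be an \(N\)-vertex graph with a \((\Lambda,\beta,\eta)\)-model.
Then \(G\) contains every graph \(H\) that has at most \((1-3\delta)N\)
vertices, maximum degree at most \(\eta N\), and a \((d,m)\)-ordering.
\end{lemma}

\begin{proof}
We may assume that \(H\) has an edge, so that \(\delta N\ge\eta N\ge1\).
Let \(g,b\) be the model and let \(D=g+b-1\). Then \(\|D\|\le\eta\) and
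\begin{equation}\label{eq:g}
 g_v=1-b_v+D_v\le1+D_v\qquad(v\in V).
\end{equation}
Put \(\sigma=\delta/(16d)\) and \(\tau=\delta\beta/(dW^2)\), and note that
\(\tau\le\sigma/2\). Fix a reserve \(Z\subseteq V\) with
\(|Z|=\lceil\delta N\rceil\le2\delta N\).

We construct an embedding \(\pi\) one vertex at a time, following the
\((d,m)\)-ordering. At any stage, let \(U\) be the set of unused vertices
outside \(Z\); we always have \(|U|\ge\delta N\). For \(y\in V(H)\), let
\[
 f_y=\prod_z g_{\pi(z)},
\]
where \(z\) runs over the earlier neighbors of \(y\) that have already
been embedded. Let \(j_y\le d\) be the number of factors. Initially
\(f_y=1\), and at all times \(0\le f_y\le W\). The function \(f_y\) no
longer changes once the turn of \(y\) has come.

Let \(x\) be the next vertex, and let \(\mathcal F\) be the set of
functions \(f_y\) with \(y\) a later neighbor of \(x\). By the choice of
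the ordering, \(|\mathcal F|\le m\). For \(v\in V\) and
\(f\in\mathcal F\), define
\[
 R(v,f)=|\ip{D_v}f|+|\ip{D_v}{fZ}|
 +\frac1N\sum_{w\in V}|\ip{D_v}{fb_w}|
 +\frac1N\sum_{z\in V(H)}|\ip{D_v}{ff_z}|.
\]
Call \(v\) \emph{admissible} if \(f_x(v)>0\) and
\[
 \ip f{b_v}\le\sigma/2\quad\text{and}\quad R(v,f)\le\tau
 \qquad\text{for all }f\in\mathcal F.
\]
Call \(x\) \emph{blocked} if \(\ip{f_x}U<\delta/16\). The rule is to map
\(x\) to an unused admissible vertex, taken from \(Z\) if \(x\) is blocked
and from \(U\) otherwise. Since \(f_x(v)>0\) implies that \(v\) is adjacent
to the images of all earlier neighbors of \(x\), this produces a copy of
\(H\), provided that the rule can always be followed. Assume that it has
been followed for all vertices before \(x\).

\medskip\noindent
\textbf{Claim 1.} \emph{Every \(y\in V(H)\) satisfies
\(\ip{f_y}1\ge1-\delta/16\) and \(\ip{f_y}Z\ge15\delta/16\). Every edge
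\(yz\) with both ends unembedded satisfies \(b[f_y,f_z]\le2\beta\).}

\smallskip
Consider a past step in which a vertex was mapped to \(v\), and a
function \(f\) that was replaced by \(fg_v\) in that step. For
\(S\in\{V,Z\}\), equation~\eqref{eq:g} and admissibility give
\[
 \ip{fg_v}S\ge\ip fS-\ip f{b_v}-|\ip{D_v}{fS}|\ge\ip fS-\sigma .
\]
Each \(f_y\) changes at most \(d\) times and \(d\sigma=\delta/16\), which
proves the first two bounds. Next, for any function \(f'\) with
\(0\le f'\le W\),
\[
 b[fg_v,f']\le b[f,f']+\frac1N\sum_w f'(w)\ip{D_v}{fb_w}
 \le b[f,f']+W\tau .
\]
Initially \(b[f_y,f_z]=\ip b1\le\beta\). We apply the last inequality
whenever \(f_y\) or \(f_z\) changes, and twice if both change in the same
step. This gives \(b[f_y,f_z]\le\beta+(j_y+j_z)W\tau\le2\beta\).

\medskip\noindent
\textbf{Claim 2.} \emph{Every set \(X\subseteq V(H)\) satisfies
\(\sum_{y,z\in X}\ip{f_y}{f_z}\le|X|^2+3\delta\beta N^2/W^2\).}

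\smallskip
Call an ordered pair \((y,z)\) \emph{separated} if no vertex is an earlier
neighbor of both \(y\) and \(z\). At most \(Nd\Delta(H)\le d\eta N^2\) pairs
are not separated, and each of them has \(\ip{f_y}{f_z}\le W^2\).

For a separated pair, \(\ip{f_y}{f_z}\) is initially \(1\), and at most one
of the two functions changes in any step. If \(f_y\) is replaced by
\(f_yg_v\), then by \eqref{eq:g} the inner product increases by at most
\(|\ip{D_v}{f_yf_z}|\). By admissibility, these bounds sum over \(z\) to at
most \(\tau N\). Each edge of \(H\) accounts for at most one such
replacement, and \(|E(H)|\le dN\). Hence the total of all increases, over
all steps and all separated ordered pairs, is at most \(2d\tau N^2\). The
claim follows, since \(2d\tau+d\eta W^2\le3\delta\beta/W^2\).

\medskip\noindent
\textbf{Claim 3.} \emph{Fewer than \(\delta N/(2W)\) of the vertices up to
and including \(x\) are blocked.}

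\smallskip
Let \(X\) be the set of these blocked vertices, suppose that
\(|X|\ge\delta N/(2W)\), and let \(F=|X|^{-1}\sum_{y\in X}f_y\). By
Claim~2, \(\ip FF\le1+12\beta/\delta\le1+\delta/4\). For \(y\in X\), the
function \(f_y\) has not changed since \(y\) was found to be blocked, and
\(U\) has only decreased. So \(\ip FU<\delta/16\), and Claim~1 gives
\(\ip F{V\setminus U}\ge1-\delta/8\). By the Cauchy--Schwarz inequality,
\[
 1-\frac\delta4\le\Bigl(1-\frac\delta8\Bigr)^2
 \le\ip FF\cdot\frac{|V\setminus U|}N
 \le\Bigl(1+\frac\delta4\Bigr)(1-\delta)<1-\frac{3\delta}4,
\]
which is impossible.

\medskip
We can now embed \(x\). Define the \emph{weight} of a set
\(S\subseteq V\) to be \(\ip{f_x}S\). If \(x\) is not blocked, then \(U\) has
weight at least \(\delta/16\). If \(x\) is blocked, we use the unused part
of \(Z\). Only blocked vertices have been mapped into \(Z\), so by Claims~1
and~3 this part has weight at least \(15\delta/16-\delta/2\). It is
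therefore enough to show that the vertices that are not admissible have
weight less than \(\delta/16\).

The vertices with \(f_x(v)=0\) have weight zero. Fix \(f\in\mathcal F\). By
Claim~1,
\[
 \frac1N\sum_vf_x(v)\ip f{b_v}=b[f_x,f]\le2\beta,
\]
so the vertices with \(\ip f{b_v}>\sigma/2\) have weight at most
\(4\beta/\sigma\). By \eqref{eq:cut}, the average of \(R(v,f)\) over \(v\) is
at most \(\eta(3W+W^2)\le4\eta W^2\). Since \(f_x\le W\), the vertices with
\(R(v,f)>\tau\) have weight at most \(4\eta W^3/\tau\). Summing over
\(\mathcal F\), the total weight is at most
\[
 m\Bigl(\frac{4\beta}\sigma+\frac{4\eta W^3}\tau\Bigr)
 =\frac{68dm\beta}\delta=\frac{68\delta}{2^{12}}<\frac\delta{16}.
\]
Thus the rule can be followed at \(x\), and the lemma is proved.
\end{proof}

\textbf{Proof of Theorem~\ref{thm:main}.}
Let \(\delta=\eps/6\), \(\beta=\delta^2/(2^{12}dm)\),
\(\Lambda=(28/\beta)^{k+2}\) and \(\eta=\beta^2\Lambda^{-5d}\). Since
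\(28/\beta\le2^{22}dm/\eps^2\), we have \(\Lambda\le(2dm/\eps)^{66k}\), and
hence \(N\ge\Lambda^{16d}\Delta\). Also \(1/\eta\le\Lambda^{6d}\) and
\(\Lambda\ge50\). It follows that \(N\ge50\Lambda^3/\eta^2\) and
\(\Delta\le\eta N\). Moreover,
\((1-3\delta)N\ge(1-\eps/2)(1+\eps)n\ge n\).

Take \(L\) from Lemma~\ref{lem:lists}. In any \(L\)-edge-coloring, some
color class has a \((\Lambda,\beta,\eta)\)-model, and by
Lemma~\ref{lem:embedding} this class contains all the required graphs.
For the last assertion, take the least \(N\) that satisfies the two
hypotheses; it is at most the sum of their right-hand sides.\qed

\section{Lower bounds and thresholds}
Two known theorems enter the proof of Corollary~\ref{cor:main}.

\begin{theorem}[Alon et al.~\cite{AlonEtAl}]\label{thm:star}
For all \(k,\Delta\ge1\), we have \(r_\ell(K_{1,\Delta};k)\ge k(\Delta-1)+1\).
\end{theorem}

\begin{theorem}[R\"odl and Thomas~\cite{RodlThomas}]\label{thm:arrangeable}
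Every graph that contains no subdivision of \(K_p\) is
\(p^8\)-arrangeable.
\end{theorem}

The next lemma applies a random covering argument of Fox, He, Luo, and
Xu~\cite{FoxEtAl}.

\begin{lemma}\label{lem:lower}
Let \(k\ge2\), and let \(H\) be a graph with \(n\) vertices, none of them
isolated. Then \(r_\ell(H;k)\ge n+\lfloor n^{1-2/k}/2\rfloor\). If \(H\) is
connected and \(n\ge3\), then also \(r_\ell(H;k)\ge kn/(12\log(kn))\).
\end{lemma}

\begin{proof}
Suppose that some \(H\)-free graph \(F\) on \(N\) vertices misses at most
\(p\binom N2\) edges of \(K_N\), where \(p^k\le N^{-2}\). Given a \(k\)-list
assignment on \(E(K_N)\), choose independently for each color \(c\) a copy
\(F_c\) of \(F\) with its vertices randomly permuted. By the union bound,
with positive probability every edge \(e\) lies in \(F_c\) for some
\(c\in L(e)\). Giving \(e\) such a color shows that \(r_\ell(H;k)>N\).

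For the first bound, let \(t=\lfloor n^{1-2/k}/2\rfloor\); we may assume
that \(t\ge1\). Take \(N=n-1+t\), and let \(F\) consist of \(K_{n-1}\) and
\(t\) isolated vertices. Then we may take \(p=2t/N\le N^{-2/k}\).

For the second bound, let \(N=\lfloor kn/(12\log(kn))\rfloor\); we may
assume that \(N\ge n\). Let \(F\) consist of \(\lfloor N/(n-1)\rfloor\)
disjoint copies of \(K_{n-1}\) and some isolated vertices. It has at least
\(N(n-2)/4\ge\frac n{6N}\binom N2\) edges. So we may take \(p=1-n/(6N)\),
and \(p^k\le(kn)^{-2}\le N^{-2}\).
\end{proof}

\textbf{Proof of Corollary~\ref{cor:main}.}
In all three parts we use \(r_\ell(H;k)\ge n\). For part~(i), apply
Theorem~\ref{thm:main} with \(d=m=\Delta\) and \(\eps=1/\log n\). The
additive term is at most
\((\log n)^{3300k\Delta}\Delta\le n^{0.66}\Delta=o(n)\).

In part~(ii), the parameters \(d\) and \(m\) are bounded. If
\(k=o(\log n)\), then for each fixed \(\eps\) the additive term is
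\(n^{o(1)}\Delta=o(n)\). If instead \(k\ge\gamma\log n\) along a
subsequence, for some \(\gamma>0\), then Lemma~\ref{lem:lower} gives
\(r_\ell(H;k)\ge(1+e^{-2/\gamma}/2)n-1\) along that subsequence.

In part~(iii), the class excludes some \(K_p\) as a minor, so \(d\) and
\(m\) are bounded by Theorem~\ref{thm:arrangeable}. For fixed \(k\) and
\(\eps\), the additive term is \(O(\Delta)\), which proves sufficiency. If
\(\Delta\ge\gamma n\) along a subsequence, then Theorem~\ref{thm:star}
with \(k=\lceil3/\gamma\rceil\) gives \(r_\ell(H;k)\ge2n\) for its large
members.\qed

\medskip
As in the lower bound of Graham, R\"odl, and Ruci\'nski~\cite{GRR}, the
next proof plays a random sparse graph against a blown-up coloring.

\medskip
\textbf{Proof of Theorem~\ref{thm:sharp}.}
We may assume that \(N\ge n\). Let \(\Delta=\lceil5\log n/\log\log n\rceil\)
and \(q=\lceil\sqrt\Delta\,\rceil\). Call a color \emph{frequent} if it
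lies in more than \(kN^2/(2q)\) lists. There are fewer than \(q\) frequent
colors, so we can label them with distinct elements of \(\mathbb Z_q\).
Partition \(V(K_N)\) into sets \(V_i\), \(i\in\mathbb Z_q\), of size at most
\(s=\lceil N/q\rceil\). Give an edge with ends in \(V_i\) and \(V_j\), where
possibly \(i=j\), any color from its list other than the frequent color
labeled \(i+j\). This is possible because \(k\ge2\).

Let \(H\) be the union of \(\Delta\) independent uniformly random perfect
matchings on \([n]\). We show that, with probability tending to \(1\), no
color class contains \(H\).

A color that is not frequent is used on at most \(M=2kn^2/q\) edges. Fix
such a color and an injection \([n]\to V(K_N)\). There are
\(n!/(2^{n/2}(n/2)!)\) perfect matchings on \([n]\), and at most
\(M^{n/2}/(n/2)!\) of them are mapped into this color class. So a random
one is mapped into it with probability at most
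\((2M)^{n/2}/n!\le(30k/q)^{n/2}\). At most \(kN^2\) colors occur. Hence the
probability that one of these color classes contains \(H\) is at most
\[
 kN^{n+2}(30k/q)^{n\Delta/2}
 =\exp\bigl((1-\tfrac54+o(1))\,n\log n\bigr)=o(1).
\]

A copy of \(H\) in the frequent color labeled \(r\) gives a map
\(h:[n]\to\mathbb Z_q\), with fibers of size at most \(s\), such that
\(h(x)+h(y)\ne r\) for every edge \(xy\) of \(H\). Fix \(r\) and a map \(h\)
with such fibers. Generate each matching by repeatedly joining a
uniformly random pair of unmatched vertices. Before each of the first
\(\lfloor n/20\rfloor\) steps, at least \(0.9n\) vertices are unmatched.
If \(n_i\) of them lie in \(h^{-1}(i)\), then \((s-n_i)(s-n_{r-i})\ge0\), and
so
\[
 \sum_in_in_{r-i}\ge s\sum_i(n_i+n_{r-i}-s)\ge s(1.8n-N-q)
 \ge\frac{n^2}{4q}+n .
\]
Thus the next pair \(xy\) has \(h(x)+h(y)=r\) with conditional probability
at least \(1/(4q)\). The probability that this never happens is at most
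\(\exp(-\Delta\lfloor n/20\rfloor/(4q))\le\exp(-n\sqrt\Delta/100)\). There
are at most \(q^{n+1}\) choices of \(r\) and \(h\), and
\(q^{n+1}\exp(-n\sqrt\Delta/100)=o(1)\). This completes the proof.\qed

\section{List Ramsey numbers of trees}
We need two results on trees.

\begin{theorem}[Balla, Pokrovskiy, and Sudakov~\cite{BPS}]\label{thm:bps}
Let \(T\) be a tree with \(n\) vertices and maximum degree at most
\(\Delta\), and let \(m_1,m_2\ge1\). If a graph \(G\) has at least
\(n+13\Delta m_1+m_2\) vertices and its complement is
\(K_{m_1,m_2}\)-free, then \(G\) contains \(T\).
\end{theorem}

\begin{theorem}[Burr~\cite{Burr}]\label{thm:burr}
If \(T\) is an \(n\)-vertex tree with bipartition classes of sizes
\(t_1\ge t_2\ge1\), then
\(r(T;2)\ge\max\{2t_1,t_1+2t_2\}-1\ge4n/3-1\).
\end{theorem}

Following the scheme of \cite{AlonEtAl}, we cover all \(T\)-free graphs by
a small family of sparse graphs.

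\begin{lemma}\label{lem:containers}
Let \(T\) be a tree with \(n\ge3\) vertices and maximum degree \(\Delta\),
and let \(V\) be a set of \(N\ge27n\) vertices. There is a family
\(\mathcal G\) of graphs on \(V\), each with at most \(27nN\) edges, such
that \(\log|\mathcal G|\le27\Delta N\log(N/n)\) and every \(T\)-free graph
on \(V\) is a subgraph of a member of \(\mathcal G\).
\end{lemma}

\begin{proof}
Let \(t=\lfloor\Delta N/n\rfloor\). Consider sequences of pairs
\(X_i\subseteq Y_i\subseteq V\), \(i\in[t]\), in which \(|Y_i|=27n\) and the
sets \(X_i\) are disjoint and possibly empty. To each sequence associate
the graph that joins every vertex of \(X_i\) to all other vertices of
\(Y_i\), for every \(i\). Let \(\mathcal G\) be the family of these graphs.
Each has at most \(27nN\) edges, and the number of sequences is at most
\(\bigl(2^{27n}\binom N{27n}\bigr)^t\le(N/n)^{27nt}\).

Let \(G\) be \(T\)-free and let \(m=\lceil n/\Delta\rceil\), so that
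\(n+13\Delta m\le27n\). Start with \(S=V\). While \(|S|>27n\), apply
Theorem~\ref{thm:bps} to \(G[S]\) with \(m_1=m\) and \(m_2=|S|-27n\). We
obtain sets \(X\subseteq Y\subseteq S\) with \(|X|=m\) and \(|Y|=27n\) such
that \(G\) has no edge between \(X\) and \(S\setminus Y\). Record \((X,Y)\)
and delete \(X\) from \(S\). When \(|S|\le27n\), record one last pair with
\(X=S\) and any \(Y\supseteq S\) of size \(27n\). At most
\(N/m\le\Delta N/n\) pairs are recorded, and we pad the sequence to length
\(t\) with pairs in which \(X\) is empty. The associated graph contains
\(G\).
\end{proof}

\textbf{Proof of Theorem~\ref{thm:trees}.}
The lower bound is given by Lemma~\ref{lem:lower}. For the upper bound,
put \(z=n/(\Delta\log2k)\), so that \(\lambda=\log(2+z)\). In any
\(k\)-edge-coloring of \(K_{2kn}\), some color class has average degree at
least \(2n-1\). It then has a subgraph of minimum degree at least \(n\),
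which contains \(T\). Thus \(r_\ell(T;k)\le2kn\), and this settles the case
\(z\le2\). Assume that \(z>2\), so that \(\lambda>1\) and
\(z\ge e^\lambda/2\).

Let \(A=20000\) and \(N=\lceil A(n+kn/\lambda)\rceil\). Choose the lists on
\(E(K_N)\) independently and uniformly from the \(k\)-element subsets of
\([2k]\). Take \(\mathcal G\) from Lemma~\ref{lem:containers}, and fix
\(F_1,\ldots,F_{2k}\in\mathcal G\). On average an edge lies in at most
\(108kn/(N-1)\le110kn/N\) of these graphs. So at least half of the edges
lie in at most \(a=220kn/N\) of them, and \(a\le\min\{k/2,\lambda/4\}\). For
each such edge \(e\), the probability that \(L(e)\) contains no \(c\) with
\(e\in E(F_c)\) is at least \((1-a/k)^k\ge e^{-2a}\ge e^{-\lambda/2}\).
Consequently, the probability that every edge \(e\) lies in \(F_c\) for
some \(c\in L(e)\) is at most
\[
 \exp\bigl(-e^{-\lambda/2}N^2/5\bigr)
 \le\exp\bigl(-(A/5)\,knNe^{-\lambda}\bigr),
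\]
where we used \(N\ge Akn/\lambda\ge Akne^{-\lambda/2}\).

Since \(N/n\le2Ak\), we have \(\log(N/n)\le2\log A\log2k\). The logarithm
of the number of choices of \(F_1,\ldots,F_{2k}\) is therefore at most
\[
 54k\Delta N\log(N/n)\le108(\log A)\,knN/z
 \le216(\log A)\,knNe^{-\lambda}.
\]
As \(A/5>216\log A\), there is a list assignment \(L\) such that every
choice leaves some edge \(e\) outside \(F_c\) for all \(c\in L(e)\). An
\(L\)-edge-coloring with no monochromatic \(T\) would contradict this,
because each of its color classes would lie in a member of
\(\mathcal G\). Hence \(r_\ell(T;k)\le N\).

Finally, if \(\Delta\le n^{1-\alpha}\) and \(k\le n^{1/\alpha}\), then both
\(\lambda\) and \(\log(kn)\) have order \(\log n\), and the two bounds agree
up to a factor depending on \(\alpha\).\qed

\medskip
\textbf{Proof of Corollary~\ref{cor:equality}.}
Let \(C\) be the constant in Theorem~\ref{thm:trees}, and suppose that
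\(\Delta=\Delta(T)<cn/\log k\), where \(c\) is sufficiently small in terms
of \(C\). Then \(n\) is large, and \(n/(\Delta\log2k)>1/(2c)\), so
\(\lambda\ge12C\).

Suppose that \(k\ge12C\). Theorem~\ref{thm:trees} gives
\(r_\ell(T;k)\le kn/6\). On the other hand, take a proper edge-coloring of
\(K_k\) with at most \(k\) colors, replace each vertex by
\(\lfloor(n-1)/2\rfloor\) vertices, and use color \(1\) inside the parts.
Every monochromatic component has fewer than \(n\) vertices, so
\(r(T;k)>k\lfloor(n-1)/2\rfloor>kn/6\).

Suppose that \(k<12C\). Theorem~\ref{thm:main} with \(d=m=1\) and
\(\eps=1/10\) gives \(r_\ell(T;k)\le1.1n+20^{1100k}\Delta\le1.2n\). By
Theorem~\ref{thm:burr}, \(r(T;k)\ge r(T;2)\ge4n/3-1>1.2n\). In both cases
\(r_\ell(T;k)<r(T;k)\).\qed

\end{document}
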